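\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[margin=0.95in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sums of squares and the weak Lefschetz property]{Sums of squares and the weak Lefschetz property of almost complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cook and Nagel decides, for most Artinian monomial ideals with four generators in three variables, whether the quotient has the weak Lefschetz property in characteristic zero. We give a short, self-contained proof that needs no vector bundles, lozenge tilings, or determinant evaluations. The rank of multiplication by a linear form is expressed through a bilinear form on polynomials in one variable, whose weight changes sign at most once. The theorem then follows from sums of squares and a parity argument. We also obtain further cases of a conjecture of Migliore, Mir\'o-Roig, and Nagel.
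\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A standard graded Artinian algebra has the \emph{weak Lefschetz property} if multiplication by some linear form is injective or surjective from each degree to the next. In characteristic zero this holds for all monomial complete intersections \cite{St} and for all complete intersections in three variables \cite{HMNW}; see \cite{MN} for a survey. Brenner and Kaid \cite{BK} observed that one more generator can destroy the property, as happens for $(x^3,y^3,z^3,xyz)$.

Their example led to a study of the ideals $(x^a,y^b,z^c,x^\alpha y^\beta z^\gamma)$ in \cite{MMN, CN-IJM, CN}. The main result of Cook and Nagel \cite[Theorem~4.10]{CN} confines a failure of maximal rank to an explicit range of exponents and to a single degree, and it settles several families within that range. Its proof draws on the semistability results of \cite{Br, BK}, on \cite[Theorem~6.2]{MMN}, on the Grauert--M\"ulich theorem, on the theory of signed lozenge tilings \cite{CN-signed}, on a separate study of mirror symmetric regions, and on four determinant evaluations of Ciucu, Eisenk\"olbl, Krattenthaler, and Zare \cite{CEKZ}. The recent work of Booth and Vraciu \cite{BV1, BV2} builds on this theorem, and we know of no other proof of the whole statement. Here we prove all of its parts with none of these tools. One hypothesis is misprinted in the arXiv version of \cite{CN}. We use the hypothesis that appears in the proof given there (see Remark~\ref{rem:misprint}).

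The argument rests on a single bilinear form $\sum_s p(s)q(s)\mu(s)$, where $\mu$ is a Hahn weight multiplied by $s(s-1)\cdots(s-M+1)$. Some of the ideas behind it are known. Restricting to the line $x+y+z=0$ is standard, and the factor $z^\gamma$ is also split off in \cite{BV1}. Hahn weights govern the lozenge tilings of a hexagon \cite{Jo}, and related discrete Selberg sums for a hexagon with a triangular hole occur in \cite{CEKZ} and in the work of Rosengren \cite{Ro}. Exploiting a sign change and separating even from odd polynomials are classical devices for orthogonal polynomials (see \cite[Chapter~I]{Ch}). Involutions are used to detect failure of the weak Lefschetz property in \cite{GLN}, and Regge's symmetry of Clebsch--Gordan coefficients \cite{Re} suggested treating the two symmetric families in the theorem together. What we add is a direct derivation of the form in all relevant degrees, and the observation that it decides every case of the theorem without being evaluated.

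Section~\ref{sec:line} contains a lemma on binomial coefficients and disposes of some degenerate cases. In Section~\ref{sec:form} we introduce the bilinear form (see Proposition~\ref{pro:form}) and study its rank. The result of Cook and Nagel is stated and proved in Section~\ref{sec:amaci} as Theorem~\ref{thm:main}. We close with an application to level algebras (see Corollary~\ref{cor:level}).

\section{Restriction to a line}\label{sec:line}

Let $R=K[x,y,z]$, where $K$ has characteristic zero, and put $\ell=x+y+z$. For an Artinian monomial ideal $I$ and an integer $n\ge2$, denote by
\[
    \varphi_n=\varphi_n(I)\colon [R/I]_{n-2}\longrightarrow [R/I]_{n-1}
\]
the multiplication by $\ell$. Maximal rank is an open condition on the linear form, and rescaling the variables preserves $I$. Hence $R/I$ has the weak Lefschetz property if and only if every $\varphi_n$ has maximal rank (see \cite[Proposition~2.2]{MMN}). These maps are given by integer matrices, so we may and do assume $K=\RR$.

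\subsection{Binary forms}

Set $S=R/(\ell)=K[x,y]$. In $S$ we have $z=-(x+y)$, and $\coker\varphi_n=[S/IS]_{n-1}$. We use two standard facts. First, two coprime forms $f,g\in S$ define a complete intersection of socle degree $\deg f+\deg g-2$, so
\begin{equation}\label{eq:coprime}
    [S]_{n-1}\subset(f,g)\quad\text{if } \deg f+\deg g\le n.
\end{equation}
Second, suppose $I$ is generated by monomials $g_i$ of degree at most $n$ whose pairwise least common multiples have degree at least $n$. Then no monomial of degree less than $n$ is divisible by two of them, and so
\begin{equation}\label{eq:count}
    \dim[R/I]_{n-1}-\dim[R/I]_{n-2}=n-\sum_i(n-\deg g_i).
\end{equation}

Let $\cP_k$ be the space of polynomials in one variable of degree less than $k$. It is zero if $k\le0$. We put $1/i!=0$ for negative integers $i$, and a monomial with a negative exponent has coefficient zero in every form.

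\begin{lemma}\label{lem:binomial}
    Let $k,r\ge0$ and $N=k+r-1$. There is an isomorphism $[S]_{k-1}\to\cP_k$, $u\mapsto p$, such that, for every integer $i$, the coefficient of $x^iy^{N-i}$ in $z^ru$ is
    \[
        \frac{p(i)}{i!\,(N-i)!}.
    \]
\end{lemma}
\begin{proof}
    If $u=x^jy^h$ with $j+h=k-1$, then this coefficient is
    \[
        \frac{(-1)^r\,r!}{(i-j)!\,(N-i-h)!}
        =(-1)^r\,r!\;\frac{i(i-1)\cdots(i-j+1)\cdot(N-i)\cdots(N-i-h+1)}{i!\,(N-i)!},
    \]
    and the last numerator has degree $k-1$ in $i$. Extend linearly. The resulting map is injective because $p=0$ forces $z^ru=0$, and both spaces have dimension $k$.
\end{proof}

\subsection{Degenerate cases}

The following special case of Stanley's theorem \cite{St} is a quick consequence.

\begin{lemma}\label{lem:ci}
    Every map $\varphi_n(x^a,y^b,z^c)$ has maximal rank.
\end{lemma}
\begin{proof}
    Lowering an exponent that exceeds $n$ to $n$ does not change $\varphi_n$, so assume $a,b,c\le n$. If two exponents have sum at most $n$, then $\varphi_n$ is surjective by \eqref{eq:coprime}. Otherwise, the difference in \eqref{eq:count} is $a+b+c-2n$. The space $[S/(x^a,y^b)]_{n-1}$ has the basis $x^iy^{n-1-i}$ with $n-b\le i<a$. By Lemma~\ref{lem:binomial}, after rescaling this basis, the multiples of $z^c$ are the vectors of values of the polynomials in $\cP_{n-c}$ at these $a+b-n$ integers $i$. They form a subspace of dimension $\min\{n-c,a+b-n\}$. Thus $\dim\coker\varphi_n=\max\{0,a+b+c-2n\}$, as required.
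\end{proof}

From now on,
\[
    I=(x^a,y^b,z^c,x^\alpha y^\beta z^\gamma)\qquad\text{and}\qquad d=\tfrac13(a+b+c+\alpha+\beta+\gamma),
\]
where $0<\alpha<a$, $0<\beta<b$, and $0<\gamma<c$. The number $d$ need not be an integer. The last case of the next lemma is an algebraic version of the merging of two punctures used in \cite{CN}.

\begin{lemma}\label{lem:degenerate}
    The map $\varphi_n(I)$ has maximal rank if $\alpha+\beta+\gamma\ge n$, if $a+b\le n$, or if $a+\beta+\gamma\le n$.
\end{lemma}
\begin{proof}
    The first two cases follow from Lemma~\ref{lem:ci} and \eqref{eq:coprime}, respectively. In the third case, put $J=(x^\alpha,y^b,z^c)$ and $Q=I:x^\alpha=(x^{a-\alpha},y^\beta z^\gamma,y^b,z^c)$, and consider the exact sequence
    \[
        0\longrightarrow(R/Q)(-\alpha)\longrightarrow R/I\longrightarrow R/J\longrightarrow0.
    \]
    The forms $x^{a-\alpha}$ and $y^\beta z^\gamma$ are coprime in $S$, so $\varphi_{n-\alpha}(Q)$ is surjective by \eqref{eq:coprime}. Hence, if $\varphi_n(J)$ is surjective, then so is $\varphi_n(I)$.

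    Otherwise, $\varphi_n(J)$ is injective by Lemma~\ref{lem:ci}, and $b,c>n-\alpha$ by \eqref{eq:coprime}. Then $Q$ agrees up to degree $n-\alpha$ with the ideal $(x^{a-\alpha},y^\beta z^\gamma)$ of $R$, modulo which $\ell$ is a non-zerodivisor. Thus $\varphi_{n-\alpha}(Q)$ is injective, and so is $\varphi_n(I)$.
\end{proof}

\section{A bilinear form}\label{sec:form}

In this section we translate the remaining cases into a question about polynomials in one variable. Put
\begin{gather*}
    A=n-a,\qquad B=n-b,\qquad C=n-c,\qquad M=n-\alpha-\beta-\gamma,\\
    \alpha'=a+\beta+\gamma-n,\qquad\beta'=\alpha+b+\gamma-n,\qquad\gamma'=\alpha+\beta+c-n.
\end{gather*}
Call $n$ \emph{admissible} if these seven numbers are non-negative and $\min\{a+b,a+c,b+c\}\ge n$. This notion is invariant under permuting the variables. \emph{Throughout this section, $n$ is admissible.}

Set $D=a+b-n-M$. Then \eqref{eq:count} reads
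\begin{equation}\label{eq:difference}
    \dim[R/I]_{n-1}-\dim[R/I]_{n-2}=D-C=3(d-n).
\end{equation}
We also record the identities
\begin{equation}\label{eq:sums}
    \alpha+\alpha'=D+B,\qquad\beta+\beta'=D+A,\qquad\alpha'+\beta'=D+\gamma,\qquad\alpha+\beta=C+\gamma'.
\end{equation}

\subsection{The cokernel}

Define a finitely supported weight on $\ZZ$ and a symmetric bilinear form on polynomials by
\[
    \mu(s)=\frac{s(s-1)\cdots(s-M+1)}{(\alpha+s)!\,(\beta'+s)!\,(\alpha'+M-1-s)!\,(\beta+M-1-s)!},
    \qquad
    \langle p,q\rangle=\sum_{s\in\ZZ}p(s)q(s)\mu(s).
\]

\begin{proposition}\label{pro:form}
    The dual of $\coker\varphi_n$ is isomorphic to
    \[
        \{q\in\cP_D\mid\langle p,q\rangle=0\text{ for all }p\in\cP_C\}.
    \]
    Consequently, $\varphi_n$ has maximal rank if and only if the pairing $\langle\;,\,\rangle\colon\cP_C\times\cP_D\to K$ does.
\end{proposition}
\begin{proof}
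    Let $\tau(f)$ be the coefficient of $x^{a-1}y^{b-1}$ in $f\in S$, and put $E=a+b-n=D+M$. The pairing $(u,f)\mapsto\tau(uf)$ identifies $[S]_{E-1}$ with the dual of $[S/(x^a,y^b)]_{n-1}$, since the monomials $x^{a-1-i}y^{i-B}$ and $x^iy^{n-1-i}$ with $B\le i<a$ form dual bases. The dual of $\coker\varphi_n$ therefore consists of the forms $u\in[S]_{E-1}$ such that $\tau(z^\gamma uf)=0$ for all $f$ in
    \[
        U=x^\alpha y^\beta[S]_{M-1}\qquad\text{and in}\qquad V=z^{c-\gamma}[S]_{C-1}.
    \]
    Both spaces lie in degree $\alpha+\beta+M-1$. Write the monomials of this degree as $e_s=x^{\alpha+s}y^{\beta+M-1-s}$.

    Now apply Lemma~\ref{lem:binomial} twice, each time with an affine change of the variable $i$. The number $\tau(z^\gamma ue_s)$ is the coefficient of $x^{\alpha'+M-1-s}y^{\beta'+s}$ in $z^\gamma u$. So there is an isomorphism $[S]_{E-1}\to\cP_E$, $u\mapsto g$, with
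    \[
        \tau(z^\gamma ue_s)=\frac{g(s)}{(\alpha'+M-1-s)!\,(\beta'+s)!}.
    \]
    Likewise, $V$ consists of the forms
    \[
        \sum_s\frac{p(s)}{(\alpha+s)!\,(\beta+M-1-s)!}\,e_s\qquad\text{with }p\in\cP_C.
    \]
    The space $U$ is spanned by $e_0,\ldots,e_{M-1}$. As $\alpha',\beta'\ge0$, the condition imposed by $U$ is $g(0)=\cdots=g(M-1)=0$, that is, $g=s(s-1)\cdots(s-M+1)\,q$ with $q\in\cP_D$. The condition imposed by $V$ then says that $\langle p,q\rangle=0$ for all $p\in\cP_C$. This proves the first claim.

    By \eqref{eq:difference}, $\varphi_n$ has maximal rank exactly if its cokernel has dimension $\max\{0,D-C\}$. This gives the second claim.
\end{proof}

\begin{example}\label{exa:BK}
    Let $I=(x^3,y^3,z^3,xyz)$ and $n=d=4$. Then $C=D=M=1$, and the only non-zero values of $\mu$ are $\mu(\pm1)=\pm\frac14$. Hence $\langle1,1\rangle=0$, and $\varphi_4$ fails to have maximal rank. Indeed, $\ell$ divides $x^3+y^3+z^3-3xyz$.
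\end{example}

\subsection{The rank of the form}

Sums of squares can be used because the support of $\mu$ is large enough.

\begin{lemma}\label{lem:support}
    No non-zero polynomial in $\cP_{\min\{C,D\}}$ vanishes on the whole support of $\mu$.
\end{lemma}
\begin{proof}
    The support consists of the integers $s$ with $-\min\{\alpha,\beta'\}\le s<0$ or $M\le s<M+\min\{\alpha',\beta\}$. Its size is the smallest of the four numbers in \eqref{eq:sums}, and each of these is at least $\min\{C,D\}$.
\end{proof}

\begin{proposition}\label{pro:positive}
    If $\varphi_n$ does not have maximal rank, then $C>0$, $M$ is odd, and $n=d$.
\end{proposition}
\begin{proof}
    By Proposition~\ref{pro:form}, the smaller of the spaces $\cP_C$ and $\cP_D$ contains some $p\ne0$ that is orthogonal to the larger one. In particular, $C>0$. If $M$ were even, then $\mu$ would be positive on its support, and Lemma~\ref{lem:support} would give $\langle p,p\rangle>0$. So $M$ is odd. Then $s\mu(s)$ is positive on the support of $\mu$, whence $\langle p,sp\rangle>0$. Thus $sp$ is not in the larger space. This forces $C=D$, which means $n=d$ by \eqref{eq:difference}.
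\end{proof}

In the remaining case we can decide the rank whenever the weight is symmetric or nearly so.

\begin{proposition}\label{pro:parity}
    Assume that $n=d$ and that $M$ is odd. Consider the multisets $\{\alpha,\beta'\}$ and $\{\alpha',\beta\}$.
    \begin{enumerate}
        \item[(i)] If they are equal, then $\varphi_d$ is bijective if and only if $C$ is even.
        \item[(ii)] If they are of the form $\{k,h\}$ and $\{k,h-1\}$, in either order, then $\varphi_d$ is bijective.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Since $C=D$, we have to decide whether the form is non-degenerate on $\cP_C$. Write $M=2m+1$ and replace $s$ by $s+m$. This preserves $\cP_C$, and the weight becomes
    \[
        \mu(s)=\frac{\pi(s)}{(\alpha+m+s)!\,(\beta'+m+s)!\,(\alpha'+m-s)!\,(\beta+m-s)!},
        \qquad\pi(s)=s\prod_{j=1}^m(s^2-j^2).
    \]
    Replacing $s$ by $-s$ interchanges the two multisets and changes the sign of the form. So in both cases we may assume that $\{\alpha,\beta'\}=\{k,h\}$. The weight
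    \[
        \nu(s)=\frac{\pi(s)}{(k+m+s)!\,(h+m+s)!\,(k+m-s)!\,(h+m-s)!}
    \]
    is odd, so only the odd part of a polynomial contributes to its sum against $\nu$. Moreover, $s\nu(s)$ is positive on the support of $\nu$. Write each $p\in\cP_C$ as $p=p_0+sp_1$ with even polynomials $p_0$ and $p_1$.

    (i) Here $\mu=\nu$. If $C$ is odd, then the even polynomials form a totally isotropic subspace of dimension $(C+1)/2$, so the form is degenerate. If $C$ is even, then $q=p_1+sp_0$ lies in $\cP_C$, and
    \[
        \langle p,q\rangle=\sum_s\bigl(p_0^2+p_1^2\bigr)\,s\nu(s).
    \]
    By Lemma~\ref{lem:support}, this is positive unless $p=0$.

    (ii) Here $\mu=(\lambda-s)\nu$ with $\lambda=h+m$, and $|s|\le\lambda$ on the support of $\nu$. The polynomial $q=2\lambda p_1-p_0+sp_1$ lies in $\cP_C$. Taking the odd part of $(\lambda-s)pq$, we find
    \[
        \langle p,q\rangle=\sum_s\bigl((p_0-\lambda p_1)^2+(\lambda^2-s^2)p_1^2\bigr)\,s\nu(s).
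    \]
    All terms are non-negative. If the sum is zero, then on the support of $\nu$ we have $p_0=\lambda p_1$ and $(\lambda-s)p=(\lambda^2-s^2)p_1=0$. Hence $p$ vanishes on the support of $\mu$, and $p=0$ by Lemma~\ref{lem:support}.
\end{proof}

\section{Monomial almost complete intersections}\label{sec:amaci}

We now assemble these results. Unless another value of $n$ is specified, the numbers $A,B,C,M,\alpha',\beta',\gamma'$ are taken at $n=d$.

\subsection{Deciding the weak Lefschetz property}

One term from the language of tilings is needed for the statement.

\begin{remark}\label{rem:axes}
    In \cite{CN}, the numbers $A$, $B$, $C$, and $M$ are the side lengths of the four punctures of a triangular region $T_d(I)$. By \cite[Remark~4.9]{CN}, this region has an \emph{axes-central puncture} if, after permuting the variables, one of the following holds:
    \begin{enumerate}
        \item[(i)] $A\equiv B\equiv C\pmod2$ and $(\alpha,\beta,\gamma)=\frac12(B+C,\,A+C,\,A+B)$;
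        \item[(ii)] $A\equiv B\not\equiv C\pmod2$ and $(\alpha,\beta,\gamma)=\frac12(B+C+1,\,A+C-1,\,A+B)$.
    \end{enumerate}
    We take this as the definition.
\end{remark}

\begin{theorem}[{Cook and Nagel \cite[Theorem~4.10]{CN}}]\label{thm:main}
    Let $K$ have characteristic zero, and let $I=(x^a,y^b,z^c,x^\alpha y^\beta z^\gamma)$ with $0<\alpha<a$, $0<\beta<b$, and $0<\gamma<c$. For $d=\frac13(a+b+c+\alpha+\beta+\gamma)$, consider the conditions
    \begin{enumerate}
        \item[(i)] $\max\{a,b,c,\alpha+\beta+\gamma\}\le d$;
        \item[(ii)] $\min\{\alpha+\beta+c,\alpha+b+\gamma,a+\beta+\gamma\}\ge d$;
        \item[(iii)] $\min\{a+b,a+c,b+c\}\ge d$;
        \item[(iv)] $d\in\ZZ$.
    \end{enumerate}
    \begin{itemize}
        \item[(a)] If any of them fails, then $R/I$ has the weak Lefschetz property.
        \item[(b)] If all of them hold, then the following is true.
        \begin{itemize}
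            \item[(1)] For every $n\ne d$, the map $\times(x+y+z)\colon[R/I]_{n-2}\to[R/I]_{n-1}$ has maximal rank.
            \item[(2)] The weak Lefschetz property holds for $R/I$ in each of these cases:
            \begin{itemize}
                \item[(I)] equality holds in \textup{(ii)};
                \item[(II)] $d-(\alpha+\beta+\gamma)$ is even;
                \item[(III)] $c=\frac12(a+b+\alpha+\beta+\gamma)$;
                \item[(IV)] $T_d(I)$ has an axes-central puncture, and at least one of $d-a$, $d-b$, $d-c$, $d-(\alpha+\beta+\gamma)$ is even;
                \item[(V)] $a=b$, $\alpha=\beta$, and at least one of $c$, $\gamma$ is even.
            \end{itemize}
            \item[(3)] It fails in each of these cases:
            \begin{itemize}
                \item[(IV$'$)] $T_d(I)$ has an axes-central puncture, and $d-a$, $d-b$, $d-c$, $d-(\alpha+\beta+\gamma)$ are all odd;
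                \item[(V$'$)] $a=b$, $\alpha=\beta$, and $c$, $\gamma$ are both odd.
            \end{itemize}
        \end{itemize}
    \end{itemize}
\end{theorem}
\begin{proof}
    Suppose that some $\varphi_n(I)$ does not have maximal rank. We claim:
    \begin{equation}\label{eq:claim}
        \text{$n=d$, $M$ is odd, and the inequalities (i)--(iii) hold strictly.}
    \end{equation}
    Lemma~\ref{lem:degenerate} gives $\alpha+\beta+\gamma<n$. So lowering those of $a,b,c$ that exceed $n$ to $n$ produces an ideal $I'$ of the same shape with the same map $\varphi_n$. By Lemma~\ref{lem:degenerate} and symmetry, $I'$ satisfies (ii) and (iii) strictly, with $n$ in place of $d$. Thus $n$ is admissible for $I'$. Apply Proposition~\ref{pro:positive} to $I'$ with each variable in the role of $z$. It shows that the three pure powers in $I'$ have degree less than $n$, so that $I'=I$. It also shows that $n=d$ and that $M$ is odd. This proves \eqref{eq:claim}.

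    Parts (a) and (b)(1) follow at once. So do (I), (II), and (III), the last because it says that $c=d$.

    For the other cases, note that $d$ is admissible and that $R/I$ has the weak Lefschetz property if and only if $\varphi_d$ is bijective. By \eqref{eq:claim}, this is automatic when $M$ is even. Since $D=C$, the identities \eqref{eq:sums} and symmetry give
    \[
        \alpha+\alpha'=B+C,\qquad\beta+\beta'=A+C,\qquad\gamma+\gamma'=A+B.
    \]

    (IV) and (IV$'$). In case (i) of Remark~\ref{rem:axes} we get $\alpha'=\alpha$ and $\beta'=\beta$. By Proposition~\ref{pro:parity}(i), the property fails exactly if $M$ and $C$ are odd, that is, if $A,B,C,M$ are all odd. In case (ii) of the remark, one of $A,C$ is even, and we get $\alpha'=\alpha-1$ and $\gamma'=\gamma$. The property holds by Proposition~\ref{pro:parity}(ii), applied with $y$ and $z$ interchanged.

    (V) and (V$'$). Here $\alpha=\beta$ and $\alpha'=\beta'$. By Proposition~\ref{pro:parity}(i), the property again fails exactly if $M$ and $C$ are odd. Modulo $2$ we have $d\equiv3d\equiv c+\gamma$, and hence $M\equiv c$ and $C\equiv\gamma$.
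\end{proof}

\begin{remark}\label{rem:misprint}
    In the arXiv version of \cite{CN}, condition (II) is printed as the divisibility of $a+b+c+\alpha+\beta+\gamma$ by $6$. That condition does not imply the weak Lefschetz property. The ideal in Example~\ref{exa:BK} satisfies it, as does every ideal covered by (V$'$). Both the proof of the theorem in \cite{CN} and its application in \cite[Proposition~4.14]{CN} use (II) in the sense that the inner puncture has even side length, which is the condition stated above. Under (iv), it is equivalent to $a+b+c$ being even.
\end{remark}

\begin{remark}
    The product formulas of \cite{CEKZ} contain more than is needed for Theorem~\ref{thm:main}. For instance, they restrict the positive characteristics in which the property can fail. Our positivity argument does not recover this information.
\end{remark}

\subsection{The level case}

The algebra $R/I$ is level exactly if $a-\alpha=b-\beta=c-\gamma$ \cite[Proposition~6.1]{MMN}. Call this common value $t$. Migliore, Mir\'o-Roig, and Nagel \cite[Conjecture~6.8]{MMN} proposed a list of the level algebras that fail the weak Lefschetz property. Their conjecture is open in general when $\alpha,\beta,\gamma$ are distinct and $t\not\equiv\alpha+\beta+\gamma\pmod2$ (see \cite{BV1, BV2}). Proposition~\ref{pro:parity} confirms it for an infinite family of such exponents.

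\begin{corollary}\label{cor:level}
    Let $I=(x^{\alpha+t},y^{\beta+t},z^{\gamma+t},x^\alpha y^\beta z^\gamma)$ with $\alpha,\beta,\gamma,t>0$, and let $K$ have characteristic zero. If two of $\alpha,\beta,\gamma$ differ by exactly one, then $R/I$ has the weak Lefschetz property.
\end{corollary}
\begin{proof}
    We may assume $\beta=\alpha-1$. By \eqref{eq:claim}, it suffices to consider $\varphi_d$ when $d$ is an admissible integer and $M$ is odd. Since $\alpha'=t+\alpha+\beta+\gamma-d=\beta'$, Proposition~\ref{pro:parity}(ii) applies.
\end{proof}

When the third exponent equals one, Booth and Vraciu obtain this conclusion, and also treat some larger differences, in \cite[Corollary~1.4]{BV2}. For an arbitrary third exponent, Corollary~\ref{cor:level} appears to be new.

\end{document}
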